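\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\tau}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{A direct proof of Lee's formula for the ASEP with the alternating initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Lee's formula for the
distribution of a particle's position in the asymmetric simple exclusion process
(ASEP) with the alternating initial condition, in both its two-sided and one-sided
forms. No transition probabilities are used. The formula for finitely many
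particles is checked in the backward equation, and a single observation, that the
cut between small and large contours can be moved, supplies both its initial value
and its two-sided form. The only symmetrization identity needed comes from a
partial fraction expansion.
\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process (ASEP) on $\Z$, every particle tries to
step to the right at rate $p$ and to the left at rate $q=1-p$, and a step onto an
occupied site is suppressed. See \cite{Lig} for the construction. We write $\Prob_Y$
for the law of the process started from the set $Y$, and $X_m(t)$ for the position
of the particle that starts at $m$. When there is a leftmost particle, $x_j(t)$
denotes the position of the $j$th particle from the left.

Lee \cite{Lee} expressed $\Prob_{2\Z-1}(X_m(t)\le x)$ as a series of integrals over
small and large circles. His proof is the last link of a long chain. Tracy and Widom
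\cite{TW1} first wrote the $N$-particle transition probability as a sum of $N!$
integrals, where the hard point is the initial condition. They summed it over final
positions by means of two combinatorial identities and a lemma on deforming many
contours; see \cite{TW4} for a streamlined account. In \cite{TW3} they converted the
result to a mixture of small and large contours, using that lemma again and the
$q$-Gauss summation. Lee summed this formula over the subsets of $2\Z-1$ and
symmetrized it with a third identity.

Other work relies on Sch\"utz's duality \cite{Sch2}. Imamura and Sasamoto \cite{IS}
recovered the one-sided Tracy--Widom series at the level of moments, still using the
transition probability and one of the identities of \cite{TW1}. Ortmann, Quastel and
Remenik \cite{OQR1}, following \cite{BCS}, solved the dual equations for the
one-sided alternating initial condition by an ansatz. Their passage to the two-sided
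case \cite{OQR2} requires an extensive residue analysis and leads to a different
formula. We know of no derivation of Lee's two-sided formula other than the original
one.

In this paper we prove the formula directly from the dynamics. We cut a finite
configuration in two, give small contours to the particles left of the cut and large
contours to the others, and write down a candidate for the generating function of the
number of particles in $(-\infty,x]$. The main point is that \emph{the candidate does
not depend on the position of the cut}. With the cut at the far left, the backward
equation is a two-particle computation. With the cut at $x$, the initial value is
immediate. With the cut at the origin, we can pass to $2\Z-1$. This replaces the
transition probability, both identities of \cite{TW1} and the $q$-Gauss summation,
and only one contour has to be moved across poles. We then show that, in the variable
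$(\xi-1)(\xi-\tau)$ with $\tau=p/q$, Lee's identity comes from the partial fraction
expansion of a product of linear fractions.

Several ingredients are borrowed. Checking an exact formula in the backward equation
was done for the TASEP in \cite{NQR}. The use of a free equation with boundary
conditions is the Bethe Ansatz \cite{Sch1,TW1}, and the antisymmetry argument for the
boundary conditions is as in \cite{BCS}. The cancellation in Lemma~\ref{move} is the
one behind Lemma 5.1 of \cite{TW1}. Section 3 keeps the outline of \cite{Lee}
(geometric series, then symmetrization by induction), with a convergence estimate
modelled on \cite{TW3}. All of these steps are proved below. We quote only Cauchy's
determinant, the finite $\tau$-binomial theorem and the graphical construction of the
process.

Section 2 treats finite initial conditions and Section 3 the alternating one. Lee's
two formulas are Theorems~\ref{main} and~\ref{onesided}.

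\section{Finite initial conditions}

Assume $p,q>0$ and put $\tau=p/q$, so that $q(1+\tau)=1$. Fix $x\in\Z$. As in
\cite{Lee}, let
\[
\varepsilon(\xi)=\frac p\xi+q\xi-1,\qquad
f(\xi,\eta)=\frac{\eta-\xi}{p+q\xi\eta-\xi}.
\]
It is convenient to work with $\phi=qf$. We have
\[
\phi(\xi,\eta)=\frac{\eta-\xi}{d(\xi,\eta)},\qquad
d(\xi,\eta)=\tau+\xi\eta-(1+\tau)\xi=\xi(\eta-\xi^*),\qquad
\xi^*=1+\tau-\frac\tau\xi ,
\]
and
\begin{equation}\label{basic}
\phi(\xi,1)=\tau^{-1},\qquad \phi(1,\eta)=1,\qquad
\xi^*-\eta^*=\frac{\tau(\xi-\eta)}{\xi\eta}.
\end{equation}

Let $\C_\rho$ be the positively oriented circle $|\xi|=\rho$. Every contour integral
carries a factor $1/2\pi i$. We take $r<1$ sufficiently small, depending only on
$\tau$, and any $R\ge 2(1+\tau+\tau/r)$. Then
\begin{gather}
|\xi^*|\le R/2\quad\text{for }|\xi|\ge r,\label{large}\\
|\xi^*|\ge2\quad\text{and}\quad |d(\xi,\eta)|\ge\tau/2
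\quad\text{for }|\xi|,|\eta|\le r.\label{small}
\end{gather}
The requirement that $rR$ be large is also made in \cite{TW3}, from which the
contours of \cite{Lee} are taken.

Consider $N$ particles starting at $y_1<\dots<y_N$. Choose $a\in\{0,\dots,N\}$ and
place a \emph{cut} between the labels $a$ and $a+1$. For $S\subset\{1,\dots,N\}$ let
$k_-$ and $k_+$ be the numbers of elements of $S$ to the left and to the right of the
cut, and let $k=k_-+k_+$. Define
\[
J_a(S)=\int\prod_{\substack{i,j\in S\\ i<j}}\phi(\xi_i,\xi_j)
\prod_{i\in S}\frac{\xi_i^{x-y_i}e^{\varepsilon(\xi_i)t}}{\xi_i-1}\,d\xi_i ,
\qquad J_a(\emptyset)=1,
\]
where $\xi_i$ runs over $\C_r$ if $i\le a$ and over $\C_R$ if $i>a$. Put
\[
w_a(S)=\#\{(i,j):i\in S,\ j\notin S,\ a<j<i\}
-\#\{(i,j):i\in S,\ j\notin S,\ i<j\le a\}.
\]
Our candidate is the following polynomial in $z$:
\begin{equation}\label{F}
F_a(t,y)=\sum_{S}z^{a-k_-}P_k(z)\,\tau^{w_a(S)}J_a(S),\qquad
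P_k(z)=\prod_{j=0}^{k-1}(z-\tau^j).
\end{equation}
We first find the effect of shrinking one contour.

\begin{lemma}\label{move}
Let $1\le a\le N$, $a\notin S$ and $S'=S\cup\{a\}$, and let $k_-$ be the number of
elements of $S$ below $a$. Then
\[
J_{a-1}(S')=J_a(S')+\tau^{-k_-}J_a(S).
\]
\end{lemma}

\begin{proof}
Fix the variables other than $\eta=\xi_a$. Discarding a null set, we may assume they
are distinct. Shrink the $\eta$-contour from $\C_R$ to $\C_r$. By (\ref{large}) and
(\ref{small}), the poles crossed are simple and lie at $\eta=1$ and at $\eta=\xi_i^*$
for $i\in S$, $i<a$. By (\ref{basic}), the pole at $1$ contributes
$\tau^{-k_-}J_a(S)$.

It remains to show that the residue at $\eta=\xi_i^*$ integrates to zero. Write
$\xi=\xi_i$ and $\eta=\xi^*$. On the disc $|\xi|\le r$ the function
$\xi\eta=(1+\tau)\xi-\tau$ is analytic and nonzero, and $1/\eta$ is analytic with
modulus at most $1/2$. The factors of the residue that depend on $\xi$ can be grouped
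as follows. Those involving no other variable give
\[
\frac{\eta-\xi}{\xi}\cdot
\frac{\xi^{x-y_i}\eta^{x-y_a}e^{(\varepsilon(\xi)+\varepsilon(\eta))t}}{(\xi-1)(\eta-1)}
=\xi^{y_a-y_i-1}(\xi\eta)^{x-y_a}\,
\frac{(1-\xi/\eta)\,e^{(q\xi+p/\eta-1)t}}{(\xi-1)(1-1/\eta)} .
\]
Each variable $\zeta$ on $\C_R$ gives
\[
\phi(\xi,\zeta)\phi(\eta,\zeta)=\frac{\zeta-\xi}{\xi\eta\,(\zeta-\eta^*)} .
\]
Each other variable $\zeta$ on $\C_r$ gives, by (\ref{basic}) and according to its
place in the order,
\[
\phi(\xi,\zeta)\phi(\zeta,\eta)=-\frac{\xi\eta-\xi\zeta}{\tau\,d(\xi,\zeta)}
\qquad\text{or}\qquad
\phi(\zeta,\xi)\phi(\zeta,\eta)=\frac{\xi\eta-\xi\zeta}{\tau\,d(\zeta,\xi)} .
\]
By $y_a>y_i$, (\ref{large}) and (\ref{small}), all of these are analytic in
$|\xi|\le r$ and bounded uniformly in the other variables. Hence the $\xi$-integral
vanishes.
\end{proof}

The next statement is the generating function form of the formula in Sections II and
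V of \cite{TW3}. Let $\mathcal T(x,t)$ be the number of particles in $(-\infty,x]$ at
time $t$.

\begin{proposition}\label{finite}
For $y_1<\dots<y_N$ and every $a\in\{0,\dots,N\}$ we have
$\mathbb E_y\,z^{\mathcal T(x,t)}=F_a(t,y)$.
\end{proposition}

\begin{proof}
\emph{The cut can be moved.} To compare $F_{a-1}$ with $F_a$, pair each $S$ not
containing $a$ with $S'=S\cup\{a\}$. Let $k_\pm$ and $k$ refer to $S$. With
$w=w_a(S')$,
\[
w_{a-1}(S')=w,\qquad w_{a-1}(S)=w+k_+,\qquad w_a(S)=w-k_-,
\]
and $J_{a-1}(S)=J_a(S)$. Apart from the common factor $z^{a-1-k_-}\tau^w$, the pair
contributes
\begin{align*}
\tau^{k_+}P_k\,J_a(S)+P_{k+1}\,J_{a-1}(S')&\quad\text{to }F_{a-1},\\
z\tau^{-k_-}P_k\,J_a(S)+P_{k+1}\,J_a(S')&\quad\text{to }F_a.
\end{align*}
These are equal by Lemma~\ref{move} and $P_{k+1}=(z-\tau^k)P_k$. So $F=F_a$ is
independent of $a$.

\emph{Initial value.} Let $t=0$ and take $a=\mathcal T(x,0)$, so that $y_i\le x$
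exactly when $i\le a$. Let $S\ne\emptyset$ and $j=\max S$. If $j>a$, the integrand of
$J_a(S)$ is analytic and $O(|\xi_j|^{-2})$ for $|\xi_j|\ge R$, by (\ref{large}). If
$j\le a$, it is analytic for $|\xi_j|\le r$, by (\ref{small}). In both cases
$J_a(S)=0$. Therefore $F(0,y)=z^a=z^{\mathcal T(x,0)}$.

\emph{Backward equation.} Take $a=0$. Formula (\ref{F}) defines $F_0$ for all
$y\in\Z^N$, and by the definition of $\varepsilon$ each of its terms satisfies
\[
\partial_tu(y)=\sum_{i=1}^N\big[p\,u(y+e_i)+q\,u(y-e_i)-u(y)\big],
\]
where $e_i$ is the $i$th unit vector. Let $L$ be the generator of the ASEP. At a
configuration $y_1<\dots<y_N$, the right side exceeds $Lu(y)$ by the sum, over all
$i$ with $(y_i,y_{i+1})=(c,c+1)$ for some $c$, of
\begin{equation}\label{bc}
p\,u(c+1,c+1)+q\,u(c,c)-u(c,c+1).
\end{equation}
Here only the coordinates $i$ and $i+1$ are shown. We check that (\ref{bc}) vanishes
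for $u=F_0$, sorting the sets $S$ into three classes.
\begin{itemize}
\item If $S$ contains neither $i$ nor $i+1$, its term does not depend on these two
coordinates, and $p+q=1$.
\item If $S$ contains $i$ but not $i+1$, replacing $i$ by $i+1$ raises $w_0$ by one.
The two terms add up to $h(y_i)+\tau h(y_{i+1})$ for some function $h$. For this sum
(\ref{bc}) vanishes because $p(1+\tau)=\tau$ and $q(1+\tau)=1$.
\item If $S$ contains both, then (\ref{bc}) replaces
$\xi_i^{-y_i}\xi_{i+1}^{-y_{i+1}}$ in the integrand by
$q\,(\xi_i\xi_{i+1})^{-c-1}d(\xi_i,\xi_{i+1})$. This cancels the denominator of
$\phi(\xi_i,\xi_{i+1})$. The integrand is then antisymmetric in $\xi_i$ and
$\xi_{i+1}$, so the integral is zero.
\end{itemize}
Thus $D=F-\mathbb E_y\,z^{\mathcal T(x,t)}$ satisfies $\partial_tD=LD$ and $D(0)=0$.
In the norm $\|u\|=\sup_y|u(y)|R^{-\sum|y_i|}$ the operator $L$ is bounded, and
$\|D(t)\|$ is bounded on bounded time intervals. Gronwall's inequality gives $D=0$.
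\end{proof}

To obtain the distribution function, let $b_n(k_-,k_+)$ be the sum of the
coefficients of $z^j$, $j\ge n$, in $z^{-k_-}P_k(z)$. Since $x_{a+n}(t)\le x$ means
$\mathcal T(x,t)\ge a+n$,
\begin{equation}\label{dist}
\Prob_y(x_{a+n}(t)\le x)=\sum_S b_n(k_-,k_+)\,\tau^{w_a(S)}J_a(S),
\qquad 1\le a+n\le N.
\end{equation}
Clearly $b_n(0,0)=\mathbf 1_{n\le0}$. For $k\ge1$ the factor $z-1$ of $P_k$ makes the
sum of coefficients telescope, so $b_n(k_-,k_+)$ is the coefficient of $z^{n+k_--1}$
in
\[
\prod_{j=1}^{k-1}(z-\tau^j)=\sum_{\ell=0}^{k-1}(-1)^\ell\tau^{\ell(\ell+1)/2}
\tbin{k-1}{\ell}z^{k-1-\ell}.
\]
This expansion is the $\tau$-binomial theorem. The Gaussian binomial coefficient in
it is taken to be zero unless $0\le\ell\le k-1$. Hence
\begin{equation}\label{b}
b_n(k_-,k_+)=(-1)^{k_+-n}\,\tau^{(k_+-n)(k_+-n+1)/2}\tbin{k-1}{k_+-n},\qquad k\ge1.
\end{equation}

\section{The alternating initial condition}

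\subsection{Passage to the infinite system}

Let $m=2n-1$. Apply (\ref{dist}) to $Y_M=\{\pm1,\pm3,\dots,\pm(2M-1)\}$ with the cut
at the origin, that is, with $a=M$. The particle that starts at $m$ has label $a+n$.
In the graphical construction there are almost surely bonds on both sides of $m$ whose
clocks do not ring before time $t$, and $X_m(t)$ depends only on the initial
configuration between them. So the left side of (\ref{dist}) tends to
$\Prob_{2\Z-1}(X_m(t)\le x)$ as $M\to\infty$.

On the right side, denote the initial positions of the particles in $S$ by
\[
s_{-k_-}<\dots<s_{-1}<0<s_1<\dots<s_{k_+},
\]
and index the variables in the same way. The term belonging to these positions does
not depend on $M$. So the right side is a partial sum of one fixed series, which we
now evaluate and bound.

For $i>0$, let $g_i\ge0$ be the number of particles strictly between $s_{i-1}$ and
$s_i$, where $s_0=0$. Then $s_i=2(g_1+\dots+g_i)+2i-1$, and this particle contributes
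$g_1+\dots+g_i$ to $w_a(S)$. The sum over the positive positions is therefore
$U_\tau(\xi_1,\dots,\xi_{k_+})$, where
\begin{equation}\label{U}
U_\tau(\xi_1,\dots,\xi_k)=\sum_{g_1,\dots,g_k\ge0}\ \prod_{i=1}^k
\tau^{g_1+\dots+g_i}\xi_i^{-s_i}
=\prod_{i=1}^k\frac{\xi_i}{(\xi_i\cdots\xi_k)^2-\tau^{k-i+1}} .
\end{equation}
By reflection, the sum over the negative positions is
$U_{1/\tau}(\xi_{-1}^{-1},\dots,\xi_{-k_-}^{-1})$.

As $R^2\ge2\tau$ and $r$ is small, these geometric series converge absolutely on the
contours. The sums of the absolute values of their terms are at most
$2^{k_+}R^{-k_+^2}$ and $2^{k_-}r^{k_-^2}$. By (\ref{large}) and (\ref{small}), we
have $|\phi(\xi_i,\xi_j)|\le4/r$ for $i<0<j$, and the other factors $\phi$ are at most
$\max(2,4/\tau)$ in modulus. Also $|b_n|\le2^k(1+\tau)^{k^2}$ and $1/R\le r/(2\tau)$.
So the terms with given $k_\pm$ contribute in absolute value at most
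\[
B^kA^{k^2}r^{k_-^2+k_+^2-k_-k_+}\le B^k\big(Ar^{1/4}\big)^{k^2},
\]
where $A$ depends only on $\tau$ and $B$ does not depend on $k_\pm$. This is summable
once $Ar^{1/4}<1$. Dominated convergence now gives
\begin{multline}\label{unsym}
\Prob_{2\Z-1}(X_m(t)\le x)=\sum_{k_\pm\ge0}b_n(k_-,k_+)
\int_{\C_r^{k_-}}\int_{\C_R^{k_+}}\prod_{i<j}\phi(\xi_i,\xi_j)\\
\times U_{1/\tau}(\xi_{-1}^{-1},\dots,\xi_{-k_-}^{-1})\,U_\tau(\xi_1,\dots,\xi_{k_+})
\prod_i\frac{\xi_i^xe^{\varepsilon(\xi_i)t}}{\xi_i-1}\,d\xi_i .
\end{multline}

\subsection{Symmetrization and partial fractions}

Put
\[
\psi_\tau(\xi,\eta)=\frac{1+\tau-\xi-\eta}{\tau-\xi\eta}.
\]
The following identity of rational functions is Lemma 3.2 of \cite{Lee} in our
notation. It was conjectured by Tracy.

\begin{lemma}\label{sym}
For $k\ge0$,
\begin{multline*}
\sum_{\sigma\in\mathbb S_k}U_\tau(\xi_{\sigma(1)},\dots,\xi_{\sigma(k)})
\prod_{i<j}\phi(\xi_{\sigma(i)},\xi_{\sigma(j)})\\
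=\prod_{i\ne j}\phi(\xi_i,\xi_j)\prod_{i<j}\psi_\tau(\xi_i,\xi_j)
\prod_i\frac{\xi_i}{\xi_i^2-\tau}.
\end{multline*}
\end{lemma}

\begin{proof}
Expand $\prod_i(\alpha_iv-\tau v_i)/(v-v_i)$ in partial fractions in $v$ and set
$v=0$. The result is
\begin{equation}\label{pf}
\alpha_1\cdots\alpha_k-\tau^k=\sum_{l=1}^k(\alpha_l-\tau)
\prod_{i\ne l}\frac{\alpha_iv_l-\tau v_i}{v_l-v_i}.
\end{equation}
Choose $\alpha_i=\xi_i^2$ and $v_i=(\xi_i-1)(\xi_i-\tau)$. Numerator and denominator
then factor:
\[
\frac{\alpha_iv_l-\tau v_i}{v_l-v_i}
=\frac{d(\xi_i,\xi_l)\,(\xi_i\xi_l-\tau)}{(\xi_l-\xi_i)(\xi_i+\xi_l-1-\tau)}
=\frac1{\phi(\xi_i,\xi_l)\,\psi_\tau(\xi_i,\xi_l)} .
\]
Now use induction on $k$, the case $k=0$ being trivial. By (\ref{U}) and the
induction hypothesis, the terms with $\sigma(1)=l$ add up to the right side of the
lemma multiplied by
\[
\frac{\xi_l^2-\tau}{(\xi_1\cdots\xi_k)^2-\tau^k}
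\prod_{i\ne l}\frac1{\phi(\xi_i,\xi_l)\,\psi_\tau(\xi_i,\xi_l)} .
\]
By (\ref{pf}), these multipliers sum to $1$.
\end{proof}

\begin{remark}
Identity (\ref{pf}) is due to Milne \cite{Mil}, and its proof by partial fractions is
classical. The choice $\alpha_i=\xi_i$, $v_i=\xi_i-1$ turns the fraction into
$1/\phi(\xi_i,\xi_l)$, and the same induction then gives the identity used for the
step initial condition in \cite{TW1}. So the two identities are specializations of
the same expansion.
\end{remark}

The determinants come from Cauchy's formula, as in \cite{TW2}:
\[
\det\Big(\frac1{\xi_j-\xi_i^*}\Big)_{1\le i,j\le k}
=\frac{\prod_{i<j}(\xi_j-\xi_i)(\xi_i^*-\xi_j^*)}{\prod_{i,j}(\xi_j-\xi_i^*)} .
\]
By (\ref{basic}) and $d(\xi,\xi)=(\xi-1)(\xi-\tau)$, it can be rewritten as
\begin{equation}\label{cauchy}
\tau^{\binom k2}\prod_{i\ne j}\phi(\xi_i,\xi_j)\prod_i\frac1{\xi_i-1}
=q^k\det\Big(\frac{\xi_j-\tau}{p+q\xi_i\xi_j-\xi_i}\Big)_{1\le i,j\le k}.
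\end{equation}
Define
\begin{gather*}
K_\pm(\xi,\eta)=\frac{\eta^xe^{\varepsilon(\eta)t}\,(\eta-\tau)}{p+q\xi\eta-\xi}
\cdot\frac{\eta^{\pm1}}{\eta^{\pm2}-\tau^{\pm1}},\\
G_\pm=\det\big(K_\pm(\xi_i,\xi_j)\big)
\prod_{i<j}\frac{1+\tau^{\pm1}-\xi_i^{\pm1}-\xi_j^{\pm1}}{\tau^{\pm1}-(\xi_i\xi_j)^{\pm1}},
\end{gather*}
where the indices run over $1,\dots,k_+$ in $G_+$ and over $-k_-,\dots,-1$ in $G_-$.
We can now state and prove the main result of \cite{Lee}.

\begin{theorem}\label{main}
Let $p,q>0$, $t\ge0$, $x\in\Z$, and let $m$ be odd. With $r$ and $R$ as in Section 2
and $k=k_-+k_+$,
\begin{multline*}
\Prob_{2\Z-1}(X_m(t)\le x)=\mathbf 1_{m<0}\\
+\sum_{\substack{k_\pm\ge0\\ k\ge1}}c_m(k_-,k_+)
\int_{\C_r^{k_-}}\int_{\C_R^{k_+}}\prod_{i<0<j}f(\xi_i,\xi_j)\;G_-\,G_+\prod_id\xi_i ,
\end{multline*}
where the series converges absolutely and
\begin{multline*}
c_m(k_-,k_+)=\frac{(-1)^{\frac{m+1}2-k_+}}{k_-!\,k_+!}\,
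\tau^{\frac{m^2-1}8+\frac{k_+(k_++1)}2-\frac{m+1}2k_+}\\
\times q^{\frac{k(k+1)}2}\,p^{-\binom{k_+}2}\,q^{-\binom{k_-}2}
\tbin{k-1}{\frac{m-1}2+k_-}.
\end{multline*}
\end{theorem}

\begin{proof}
In (\ref{unsym}), the product
$\prod_{i<0<j}\phi(\xi_i,\xi_j)=q^{k_-k_+}\prod_{i<0<j}f(\xi_i,\xi_j)$ is symmetric in
each of the two groups of variables. So we may average the rest of the integrand over
the permutations of each group.

By Lemma~\ref{sym} and (\ref{cauchy}), the factors involving only positive indices
average to $q^{k_+}\tau^{-\binom{k_+}2}G_+/k_+!$.

For the negative indices, let $\tilde\phi$ be $\phi$ with $\tau$ replaced by $1/\tau$,
so that
\[
\phi(\xi,\eta)=\tau^{-1}\tilde\phi(\eta^{-1},\xi^{-1}).
\]
Apply Lemma~\ref{sym} with parameter $1/\tau$ to
$\xi_{-1}^{-1},\dots,\xi_{-k_-}^{-1}$. Converting the product over $i<j$ to
$\tilde\phi$ gives a factor $\tau^{-\binom{k_-}2}$, and converting the product over
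$i\ne j$ back to $\phi$ gives $\tau^{2\binom{k_-}2}$. By (\ref{cauchy}), the average
is $q^{k_-}G_-/k_-!$.

The coefficient of the integral is therefore
\[
b_n(k_-,k_+)\,\frac{q^{k+k_-k_+}\,\tau^{-\binom{k_+}2}}{k_-!\,k_+!},
\qquad n=\frac{m+1}2 .
\]
For $k=0$ this is $\mathbf 1_{m<0}$. For $k\ge1$ it equals $c_m(k_-,k_+)$, by
(\ref{b}), the symmetry of the Gaussian binomial coefficient, and
$\frac{k(k+1)}2=k+k_-k_++\binom{k_-}2+\binom{k_+}2$.
\end{proof}

\begin{remark}
In \cite{Lee} the term $k=0$ is included in the sum, where it involves a Gaussian
binomial coefficient with upper entry $-1$. That term has to be read as
$\mathbf 1_{m<0}$, which is its value in \cite{TW3}.
\end{remark}

\subsection{The one-sided case}

\begin{theorem}\label{onesided}
Let $q>0$, $k_0\in\Z$ and $Y'=\{2j-k_0:j\ge1\}$. For $m\ge1$ and $R$ sufficiently
large,
\begin{multline*}
\Prob_{Y'}(x_m(t)\le x)=(-1)^m\sum_{k\ge m}
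\frac{\tau^{(k-m)(k-m+1)/2}}{(1+\tau)^{k(k-1)}\,k!}\tbin{k-1}{k-m}\\
\times\int_{\C_R^k}\prod_{i\ne j}f(\xi_i,\xi_j)
\prod_{i<j}\frac{1+\tau-\xi_i-\xi_j}{\tau-\xi_i\xi_j}
\prod_i\frac{\xi_i^{x+k_0}e^{\varepsilon(\xi_i)t}}{(1-\xi_i)(\xi_i^2-\tau)}\,d\xi_i .
\end{multline*}
\end{theorem}

\begin{proof}
Apply (\ref{dist}) with $a=0$ and $n=m$ to the first $N$ points of $Y'$. This case of
(\ref{dist}) also holds for $p=0$: it involves only $\C_R$, the radius can be fixed at
any large value, and both sides are then continuous as $p\to0$.

Let $N\to\infty$ as in Section 3.1, now with $k_-=0$ and the bound
$B^k(A/R)^{k^2}$. Since $Y'$ is the set of positive odd integers translated by
$1-k_0$, the sum over positions is
$U_\tau(\xi_1,\dots,\xi_k)\prod_i\xi_i^{k_0-1}$. Symmetrize by Lemma~\ref{sym}. None
of these steps divides by $\tau$. Inserting $\phi=f/(1+\tau)$ and the value (\ref{b})
of $b_m(0,k)$, which is zero for $k<m$, gives the formula.
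\end{proof}

\end{document}
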